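\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Sh}{\mathfrak{H}}
\newcommand{\Shb}{\overline{\mathfrak{H}}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\ks}{\kappa_{\sigma}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Set-up}

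\begin{document}

\title{On abundance for foliations of corank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how abundance can fail for an lc foliated triple $(X,\Ff,B)$ of corank one and any dimension, provided that $\Ff$ is transversely projective or comes from a surface. If $K_{\Ff}+B$ is pseudo-effective, then either its Kodaira dimension equals its numerical dimension, or its Kodaira dimension is $-\infty$ and $\Ff$ is pulled back from a Hilbert modular foliation. This extends the theorem of Brunella and McQuillan on surfaces. A conjecture of Cerveau and Lins Neto predicts that every foliation of corank one satisfies our hypothesis.

A key step is an abundance theorem for log canonical divisors twisted by the higher order poles of a closed $1$-form.

As an application, abundance holds for all corank one foliations with a Liouvillian first integral.
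\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\Cc$.

The abundance conjecture asserts that the Kodaira dimension $\kappa$ and the numerical dimension $\ks$ of a log canonical divisor agree. For lc pairs it has recently been proved \cite{Ope26,HJL26}. For foliations it is false, but on surfaces its failure is completely understood. By work of Brunella and McQuillan \cite{Bru03,McQ08}, a canonical foliation on a surface with $\kappa\neq\ks$ has $\kappa=-\infty$ and is birational to a Hilbert modular foliation. This is the last step in the classification of foliated surfaces.

In higher dimensions, most results on foliations that are not algebraically integrable concern numerical dimension zero. For instance, Liu, Luo, and Meng \cite{LLM23} prove the global ACC for foliated threefolds with rational coefficients, together with abundance when $\ks=0$. Here we extend the Brunella--McQuillan theorem to all dimensions and all numerical dimensions, for a class of foliations that conjecturally contains every foliation of corank one.

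\medskip

\noindent\textbf{Abundance and Hilbert modular foliations}. Let $\HH$ be the upper half-plane, $N\geq 2$, and $\Gamma\subset\PSL(\Rr)^N$ an irreducible lattice, cocompact or not. The foliation $\Hh$ defined by $dz_1=0$ on the quasi-projective variety $\HH^N/\Gamma$ is called a \emph{Hilbert modular foliation}.

\begin{thm}\label{thm: main}
Let $(X,\Ff,B)$ be a projective lc foliated triple such that $\Ff$ has corank one, $B$ is a $\Qq$-divisor, and $K_{\Ff}+B$ is pseudo-effective. Assume that $\Ff$ is transversely projective, or is the pullback of a foliation on a surface by a rational map. Then exactly one of the following holds.
\begin{enumerate}
\item $\kappa(K_{\Ff}+B)=\ks(K_{\Ff}+B)$.
\item $\kappa(K_{\Ff}+B)=-\infty$, and $\Ff$ is the pullback of a Hilbert modular foliation by a dominant rational map $X\dashrightarrow\HH^N/\Gamma$ with irreducible general fiber.
\end{enumerate}
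In particular, non-vanishing implies abundance for these triples.
\end{thm}

Case (2) occurs in every dimension $\geq 2$. Indeed, if $\Gamma$ is cocompact and torsion-free, then $\Hh$ is smooth, $\ks(K_{\Hh})=N-1$, and $\kappa(K_{\Hh})=-\infty$. The closest earlier results are the following.

\begin{enumerate}
\item When $\dim X=2$, $B=0$, and $\Ff$ is canonical, Theorem \ref{thm: main} is the Brunella--McQuillan theorem. We use it in our proof.
\item When $\Ff$ is algebraically integrable, Liu and Xu \cite{LX25} deduce abundance from the classical abundance conjecture. We use this as well.
\item Numerical dimension zero is treated in \cite{CS21} and \cite[Theorem 1.9]{LLM23} for threefolds. Corank one foliations with numerically trivial canonical class are described in \cite{LPT18,Dru21}, where transverse structures already play a central role.
\item Golota \cite{Gol21} considers threefolds of general type and purely transcendental corank one foliations with isolated singularities. He shows that if $K_{\Ff}$ is not big, then $\Ff$ is induced by a Hilbert modular foliation.
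\end{enumerate}

The hypothesis on $\Ff$ holds, for example, when $X$ is smooth and $N^*_{\Ff}$ is pseudo-effective \cite{Tou16}. It is expected to hold always.

\begin{conj}[Cerveau--Lins Neto, cf. \cite{CLLPT07}]\label{conj: cln}
Every corank one foliation on a projective variety is transversely projective, or is the pullback of a foliation on a surface by a rational map.
\end{conj}

We do not prove Conjecture \ref{conj: cln}, so for arbitrary corank one foliations our classification is conditional on it. Theorem \ref{thm: main} itself assumes no conjecture, but it relies on the recent preprints \cite{Ope26,HJL26,LX25}. One cannot strengthen (1) to the existence of a good minimal model, since a nef and big $K_{\Ff}$ need not be semi-ample even on a surface \cite[Theorem IV.2.2]{McQ08}.

\medskip

\noindent\textbf{Foliations with Liouvillian first integrals}. By Singer's theorem \cite{Sin92}, the corank one foliations that can be integrated by quadratures are the transversely affine ones. For them there are no exceptions.

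\begin{thm}\label{thm: affine}
Let $(X,\Ff,B)$ be a projective lc foliated triple such that $\Ff$ is transversely affine of corank one and $B$ is a $\Qq$-divisor. Then $\kappa(K_{\Ff}+B)=\ks(K_{\Ff}+B)$.
\end{thm}

\medskip

\noindent\textbf{Abundance with irregular poles}. If $\Ff$ is defined by a closed $1$-form with poles of order $\geq 2$, then $K_{\Ff}$ is the log canonical divisor of a pair with non-reduced boundary, up to the zeros of the form. Abundance for lc pairs does not apply to it, and we need the following extension.

\begin{thm}\label{thm: irregular}
Let $(X,\Delta)$ be a projective log smooth pair, where $\Delta$ is a $\Qq$-divisor with coefficients in $[0,1]$. Let $\omega$ be a closed rational $1$-form on $X$ whose local primitives are holomorphic maps to $\Pp^1$, and let $I$ be the polar divisor of these primitives. Assume that $\Supp I\subset\lfloor\Delta\rfloor$ and $\kappa(K_X+\Delta+I)\geq 0$. Then
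$$\kappa(K_X+\Delta+I)=\ks(K_X+\Delta+I).$$
\end{thm}

The divisor $I$ is nef but need not be abundant, and its coefficient cannot be increased. On Serre's ruled surface over an elliptic curve, we may take $\Delta=I=S$ to be the section with trivial normal bundle. Then $K_X+\Delta+tI\sim_{\Qq}(t-1)S$ has $\kappa=0$ and $\ks=1$ for every rational $t>1$.

\medskip

\noindent\textit{Idea of the proof of Theorem \ref{thm: main}}. We use neither a resolution of singularities of $\Ff$ nor a $K_{\Ff}$-MMP. The structure theorem of Loray, Pereira, and Touzet \cite{LPT16} leaves three cases: closed forms, surfaces, and flat $\Pp^1$-bundles over polydisc quotients. In each case we find an algebraically integrable subfoliation $\Vv\subset\Ff$ and write
$$K_{\Ff}+B=(K_{\Vv}+B)+\det(\Ff/\Vv)^*.$$
The first summand is $\Qq$-effective, and we bound the second from below using explicit $1$-forms. For a closed form, this shows that its zeros affect neither $\kappa$ nor $\ks$, and Theorem \ref{thm: irregular} applies. Over a polydisc quotient, the bound is the pullback of a big divisor unless $\Ff$ is the pullback of $\Hh$ by a dominant map. In that last case we show that a single section of a multiple of $K_{\Ff}+B$ supplies the missing positivity.

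\medskip

\noindent\textit{Structure of the paper}. Section \ref{sec: prelim} fixes notation and states the results that we quote. Theorem \ref{thm: irregular} is proved in Section \ref{sec: irregular}. Sections \ref{sec: closed}, \ref{sec: surfaces}, and \ref{sec: modular} treat the three cases above. Section \ref{sec: proof} combines them.

\section{Preliminaries}\label{sec: prelim}

Our terminology for foliations and foliated triples is that of \cite{LLM23}. In particular, $\epsilon(E)=0$ if the prime divisor $E$ is invariant, $\epsilon(E)=1$ otherwise, and $(X,\Ff,B)$ is lc if $a(E,\Ff,B)\geq-\epsilon(E)$ for every prime divisor $E$ on or over $X$. A \emph{general fiber} of a morphism means a very general fiber of its Stein factorization.

\subsection{Divisors}

A $\Qq$-Cartier divisor $D$ on a normal projective variety is \emph{abundant} if $\kappa(D)=\ks(D)$, where $\ks$ is defined in \cite[V.2]{Nak04}. We write $D\succeq D'$ if $\kappa(D-D')\geq 0$. Both $\kappa$ and $\ks$ are monotone with respect to $\succeq$. They are unchanged by taking positive multiples, by pulling back under surjective morphisms, and by adding an effective exceptional divisor to a birational pullback.

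\begin{lem}\label{lem: addition}
Let $h:X\to T$ be a surjective morphism of projective varieties with $X$ smooth and with general fiber $\Phi$. Let $D$ be a $\Qq$-divisor such that $D\succeq h^*A$ for a big $\Qq$-Cartier divisor $A$ on $T$. If $D|_{\Phi}$ is abundant, then so is $D$.
\end{lem}
\begin{proof}
We have $\kappa(D)=\kappa(D|_\Phi)+\dim T$ by \cite[Proposition 1.14]{Mor87}, and $\kappa(D)\leq\ks(D)\leq\ks(D|_\Phi)+\dim T$ by \cite[V.2.7]{Nak04}.
\end{proof}

\begin{lem}\label{lem: big}
Let $Z$ be a smooth projective variety of dimension $N$, $P$ a nef divisor, and $R\geq 0$ a $\Qq$-divisor such that $P^{N-1}\cdot R>0$. Then $P+R$ is big.
\end{lem}
\begin{proof}
Write $R=A_1-A_2$ with $A_1,A_2$ ample. Then
$$(mP+A_1)^N-N(mP+A_1)^{N-1}\cdot A_2=m^NP^N+Nm^{N-1}P^{N-1}\cdot R+O(m^{N-2})$$
is positive for $m\gg0$. By Siu's criterion \cite[Theorem 2.2.15]{Laz04}, $mP+R$ is big, hence so is $m(P+R)$.
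\end{proof}

\begin{thm}[{\cite[Theorem 11.1]{Ope26}, \cite[Theorem 1.1]{HJL26}}]\label{thm: gmm}
Let $(X,\Delta)$ be an lc pair with real coefficients, projective over a quasi-projective variety $T$. If $K_X+\Delta$ is pseudo-effective$/T$, then $(X,\Delta)$ has a good minimal model$/T$. If $K_X+\Delta$ is nef$/T$, then it is semi-ample$/T$.
\end{thm}

If $(X,\Delta)$ is $\Qq$-factorial dlt, then such a model is reached by an MMP with scaling of an ample divisor \cite[Theorem 4.1]{Bir12}.

\subsection{Foliated triples}

\begin{setup}\label{setup}
$(X,\Ff,B)$ is a projective lc foliated triple, $\Ff$ has corank one, $B$ is a $\Qq$-divisor, and $L:=K_{\Ff}+B$ is pseudo-effective.

A \emph{smooth model} is a projective birational morphism $\mu:X'\to X$ such that $X'$ is smooth and
$$B':=\mu^{-1}_*B+\sum_{E\text{ exceptional}}\epsilon(E)E$$
has simple normal crossing support. The coefficients of $B'$ lie in $[0,1]$, and no component of $B'$ is invariant. Since the triple is lc, $K_{\mu^{-1}\Ff}+B'-\mu^*L$ is effective and exceptional. Thus $\kappa(L)$ and $\ks(L)$ can be computed on any smooth model. We keep the notation $X,\Ff,B,L$ after passing to one. The triple on a smooth model is not assumed to be lc.
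\end{setup}

\begin{lem}\label{lem: cover}
In Set-up \ref{setup}, let $\pi:X'\to X$ be a finite surjective morphism from a normal variety, unramified over the generic point of every non-invariant prime divisor. Let $\Ff':=\pi^{-1}\Ff$. Then $K_{\Ff'}+\pi^*B=\pi^*L$, and $(X',\Ff',\pi^*B)$ is lc.
\end{lem}
\begin{proof}
By the Riemann--Hurwitz formula for foliations (cf. \cite[Section 3]{Dru21}), a prime divisor with ramification index $e$ has coefficient $\epsilon\cdot(e-1)$ in $K_{\Ff'}-\pi^*K_{\Ff}$. This gives the first claim. Let $E'$ be a prime divisor over $X'$, lying with ramification index $e$ above a prime divisor $E$ over $X$. The same formula on birational models gives
\[
a(E',\Ff',\pi^*B)+\epsilon(E')=e\big(a(E,\Ff,B)+\epsilon(E)\big)\geq0.\qedhere
\]
\end{proof}

\subsection{Algebraically integrable foliations}

Every contraction of projective varieties has an \emph{equidimensional model} \cite{AK00}, \cite[Definition-Theorem 6.5]{LLM23}. This is an equidimensional toroidal contraction $g:(X,\Sigma_X)\to(Y,\Sigma_Y)$ between birational models, where $Y$ is smooth and $X$ has quotient singularities. We may assume that $\Sigma_X$ contains all exceptional divisors and the strict transform of a given divisor.

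\begin{thm}[\cite{ACSS21,CHLX23,LX25}]\label{thm: integrable}
Let $g:(X,\Sigma_X)\to(Y,\Sigma_Y)$ be as above, with general fiber $\Phi$, and let $\Vv$ be the foliation induced by $g$. Let $0\leq\Delta\leq\Sigma_X$ be a horizontal $\Qq$-divisor such that $K_\Phi+\Delta|_\Phi$ is pseudo-effective. Then some $(K_{\Vv}+\Delta)$-MMP$/Y$ terminates with a model on which the image of $K_{\Vv}+\Delta$ is nef and abundant. In particular,
$$\kappa(K_{\Vv}+\Delta)=\ks(K_{\Vv}+\Delta)\geq\kappa(K_\Phi+\Delta|_\Phi)\geq 0.$$
\end{thm}
\begin{proof}
The triple $(X,\Vv,\Delta)$ is lc, and $K_{\Vv}\sim_{\Qq,Y}K_X+g^{-1}(\Sigma_Y)$. So an MMP$/Y$ with scaling terminates by Theorem \ref{thm: gmm}. Its output is nef by the cone theorem of \cite{ACSS21,CHLX23}. It is abundant by Theorem \ref{thm: gmm} and the version for triples of \cite[Theorem 1.1]{LX25}. Finally, the numerical dimension of a nef divisor does not increase under restriction.
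\end{proof}

\begin{lem}\label{lem: vertical}
\begin{enumerate}
\item Let $(X,B)$ be a projective log smooth lc $\Qq$-pair, and let $\Vv$ be the foliation induced by a morphism with general fiber $\Phi$. If $K_\Phi+B|_\Phi$ is pseudo-effective, then $\kappa(K_{\Vv}+B)\geq\kappa(K_\Phi+B|_\Phi)\geq0$.
\item On a smooth model as in Set-up \ref{setup}, let $\Vv\subset\Ff$ be algebraically integrable. Then $K_{\Vv}+B\succeq0$. If $\Vv$ is induced by a morphism with general fiber $\Phi$, then $L|_\Phi\sim_{\Qq}K_\Phi+B|_\Phi$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take an equidimensional model of the Stein factorization. Let $\Delta$ be the horizontal part of the sum of the strict transform of $B$ and the reduced exceptional divisor. Apply Theorem \ref{thm: integrable} and push sections forward to $X$.

(2) Suppose that $\Vv$ is induced by a contraction. Then $\Ff$ is the pullback of a foliation on the base, so $N_{\Ff}$ is trivial near $\Phi$. Hence $K_\Phi+B|_\Phi\sim_{\Qq}L|_\Phi$ is pseudo-effective, and (1) applies. In general, apply this on a higher smooth model and push forward.
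\end{proof}

\subsection{Transversely projective foliations}

\begin{defn}\label{defn: transverse}
Let $\Ff$ be a corank one foliation on $X$, defined by a rational $1$-form $\omega_0$.
\begin{enumerate}
\item $\Ff$ is \emph{transversely projective} if there are rational $1$-forms $\omega_1,\omega_2$ such that
$$d\omega_0=\omega_0\wedge\omega_1,\qquad d\omega_1=\omega_0\wedge\omega_2,\qquad d\omega_2=\omega_1\wedge\omega_2.$$
It is \emph{transversely affine} if we can take $\omega_2=0$. Such a structure determines a multivalued first integral on a Zariski open set, called its \emph{developing map}. It is unique up to M\"obius (resp. affine) transformations.
\item $\Ff$ is \emph{virtually additive} if its pullback to some finite cover of $X$ is defined by a closed rational $1$-form. This includes the case when $\Ff$ is algebraically integrable.
\item Let $\Gamma\subset\PSL(\Rr)^N$ be an irreducible arithmetic lattice with $N\geq1$, and let $\rho:\Gamma\to\PSL(\Cc)$ be injective. The flat bundle $(\HH^N\times\Pp^1)/\Gamma$ over the orbifold $\HH^N/\Gamma$ carries Deligne's algebraic structure. Denote the coordinates on $\HH^N\times\Pp^1$ by $(z_1,\dots,z_N,w)$. We say that $\Ff$ is \emph{of modular type} if, on some dense Zariski open set, it is the pullback of the foliation $dw=0$ by a morphism to such a bundle.
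\end{enumerate}
\end{defn}

The next result builds on the work of Corlette and Simpson \cite{CoS08}.

\begin{thm}[{\cite[Theorem D]{LPT16}}]\label{thm: lpt}
A transversely projective foliation on a projective variety is virtually additive, or is the pullback of a Riccati foliation on a surface by a dominant rational map, or is of modular type.
\end{thm}

\begin{lem}[{cf. \cite{Sca97}}]\label{lem: unique}
Let $w_1,w_2$ be developing maps of two transversely projective structures for $\Ff$. If $\Ff$ is not virtually additive, then $w_2$ is a M\"obius function of $w_1$.
\end{lem}
\begin{proof}
The Schwarzian derivatives of $w_1$ and $w_2$ along a rational vector field transverse to $\Ff$ are rational functions. By the chain rule, $\{w_2,w_1\}\,dw_1^2$ is a rational symmetric differential. If it were nonzero, its square root would be a closed rational $1$-form defining $\Ff$ on a cover of degree at most $2$.
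\end{proof}

\section{Irregular poles and proof of Theorem \ref{thm: irregular}}\label{sec: irregular}

In this section, $X,\Delta,\omega,I$ are as in Theorem \ref{thm: irregular}, and
$$L_t:=K_X+\Delta+tI.$$
Let $a:X\to A$ be the Albanese morphism. The periods of $\omega$ give a homomorphism $\pi_1(A)\to\Cc$, hence an action of $\pi_1(A)$ on $\Pp^1$ by translations of the coordinate $u$. The quotient $\Pp:=(\widetilde A\times\Pp^1)/\pi_1(A)$ is a $\Pp^1$-bundle over $A$, and $S:=\{u=\infty\}$ is a section with trivial normal bundle. A primitive of $\omega$ lifts $a$ to a morphism $f:X\to\Pp$ such that $f^*du=\omega$ and $f^*S=I$.

The first lemma adapts the pseudo-effective threshold argument of \cite[Section 8]{DHP13}. It exploits the fact that $I$ is trivial on each of its own components.

\begin{lem}\label{lem: threshold}
There is a rational number $t\in[0,1]$ such that $L_t$ is abundant and $\kappa(L_t)\geq0$.
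\end{lem}
\begin{proof}
Choose an ample divisor $\Theta$ on $A$ such that the sum of $S$ and the pullback of $\Theta$ is ample on $\Pp$. Let $H_{\Pp}$ be $\frac1m$ times a general member of the $m$-th multiple of this sum, with $m\gg0$, and put $H:=f^*H_{\Pp}$. Then $H\sim_{\Qq}I+a^*\Theta$, and $(X,\Delta+H)$ is log smooth and lc.

Let $t\in[0,1]$ be the smallest real number such that $L_t$ is pseudo-effective$/A$. By Theorem \ref{thm: gmm}, a $(K_X+\Delta+tH)$-MMP$/A$ terminates with a good minimal model $X'$ over $A$. We mark images on $X'$ with a prime. There is a contraction $\phi:X'\to W$ over $A$ such that $L'_t\sim_{\Rr}\phi^*L_W$, where $L_W$ is ample$/A$. It suffices to show that $t$ is rational and that $L'_t$ is semi-ample.

We will use the following observation. If an lc pair is projective over $A$ and its log canonical divisor is nef$/A$, then this divisor is semi-ample. Indeed, $A$ contains no rational curves, so the divisor is nef by the cone theorem, and Theorem \ref{thm: gmm} applies. This settles the case $t=0$, so we assume that $t>0$.

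Suppose that no component of $I'$ dominates $W$. Then $I'$ is bounded above by the pullback of a Cartier divisor on $W$, so $L'_{t-\delta}$ is pseudo-effective$/A$ for $0<\delta\ll1$. Every step of the MMP is also $L_{t-\delta}$-negative for small $\delta$. Thus $L_{t-\delta}$ is pseudo-effective$/A$, a contradiction. Hence $I$ has a component $T$ whose image $T'$ is a divisor dominating $W$. Intersecting $L_t'$ with a general complete intersection curve in a general fiber of $\phi$ shows that $t\in\Qq$. So we may take $L_W$ to be a $\Qq$-divisor.

Since $T'$ is a component of $\lfloor\Delta'\rfloor$, adjunction gives an lc pair $(T',\Xi)$ with
$$K_{T'}+\Xi=(K_{X'}+\Delta'+tH')|_{T'}.$$
Let $b:T'\to A$ be the induced morphism, and regard $\Theta_1:=H_{\Pp}|_S\sim_{\Qq}\Theta$ as a divisor on $A\cong S$. Since $f(T)\subset S$, we have $H|_T=a^*\Theta_1|_T$. The MMP depends only on the class of $H$, so we may choose $H_{\Pp}$ to be general with respect to $X'$. Then $X'\dashrightarrow X$ is an isomorphism at the generic points of $b^*\Theta_1$, and therefore $\Xi\geq t\,b^*\Theta_1$. Thus $(T',\Xi-t\,b^*\Theta_1)$ is an lc pair, and
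$$K_{T'}+\Xi-t\,b^*\Theta_1\sim_{\Qq}L'_t|_{T'}$$
is nef$/A$. By the observation, it is semi-ample. Since $T'\to W$ is surjective and $W$ is normal, $L_W$ is semi-ample, and so is $L_t'$.
\end{proof}

\begin{lem}\label{lem: no poles}
Assume that $\kappa(L_1)=0$, and that $\kappa(L_t)\geq0$ for some rational $t\in[0,1)$. Then $I=0$.
\end{lem}
\begin{proof}
We replace $X$ by an equidimensional model $g:X\to Y$ of the Stein factorization of $f$, and $\Delta$ by its strict transform plus the reduced exceptional divisor. This does not change $\kappa(L_1)$ or $\kappa(L_t)$. Let $\Delta=\Delta^h+\Delta^v$ be the decomposition into horizontal and vertical parts over $Y$. Then $\Delta^v\geq I_{\red}$. Let $\Vv$ be the foliation induced by $g$. By Theorem \ref{thm: integrable}, $K_{\Vv}+\Delta^h\sim_{\Qq}E$ for some $E\geq0$.

Let $m:=\dim Y$. Let $\sigma\neq0$ be a wedge product of $m$ rational $1$-forms on $Y$, each of which is the pullback of $du$ or of a holomorphic $1$-form on $A$. The polar divisor of $\omega$ is $I+I_{\red}$, so
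$$R_\sigma:=\dv(g^*\sigma)+I+I_{\red}\geq0.$$
Since $g^*\sigma$ is a rational section of $\det N^*_{\Vv}$, we have $K_X\sim K_{\Vv}+\dv(g^*\sigma)$. Hence
\begin{equation}\label{eq: unique}
L_1\sim_{\Qq}E+(\Delta^v-I_{\red})+R_\sigma.
\end{equation}
As $\kappa(L_1)=0$, the right hand side is the only effective $\Qq$-divisor in its class.

Suppose that $m=\dim a(X)$. Choose holomorphic $1$-forms $\alpha_1,\dots,\alpha_m$ on $A$ with $\sigma:=\alpha_1\wedge\dots\wedge\alpha_m\neq0$ on $Y$, and write $du=\sum c_i\alpha_i$ with $c_i\in\Cc(Y)$. Replacing $\alpha_i$ by $du$ turns $\sigma$ into $c_i\sigma$. By the uniqueness in \eqref{eq: unique}, every $c_i$ is constant. So $\omega$ is holomorphic and $I=0$.

Otherwise $m=\dim a(X)+1$, and $f(X)$ is a union of fibers of $\Pp\to A$. Then the pullback of $S$ to $Y$ has a component $Q_Y$ that dominates $a(X)$. Let $k$ be its multiplicity. Choose $\sigma=du\wedge\alpha_1\wedge\dots\wedge\alpha_{m-1}$, where $\alpha_1\wedge\dots\wedge\alpha_{m-1}\neq0$ on $a(X)$. Then $\sigma$ has a pole of order exactly $k+1$ along $Q_Y$.

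By \eqref{eq: unique}, $\kappa(E)=0$. Hence the MMP$/Y$ of Theorem \ref{thm: integrable} contracts every component of $E$. Its output still maps onto $Y$, so there is a prime divisor $Q\not\subset\Supp E$ with $g(Q)=Q_Y$. Let $e:=\mult_Qg^*Q_Y$. Along $Q$, the form $g^*\sigma$ has a pole of order
$$ek+1=\mult_Q(I+I_{\red}).$$
Thus $Q$ is not a component of the right hand side of \eqref{eq: unique}. But $L_1=L_t+(1-t)I$ and $\kappa(L_t)\geq0$, so this divisor contains $(1-t)I$ by uniqueness. Since $Q\subset\Supp I$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: irregular}]
Pass to a log resolution on which the Iitaka fibration of $L_1$ is a morphism, adding the reduced exceptional divisor to the strict transform of $\Delta$. The hypotheses are inherited by a general fiber. By Lemma \ref{lem: addition}, we may therefore assume that $\kappa(L_1)=0$. Let $t$ be as in Lemma \ref{lem: threshold}. By Lemma \ref{lem: no poles}, either $t=1$ or $I=0$. In both cases $L_1=L_t$ is abundant.
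\end{proof}

\section{Foliations defined by closed forms}\label{sec: closed}

\begin{lem}\label{lem: zeros}
On a smooth model as in Set-up \ref{setup}, assume that $\Ff$ is not algebraically integrable and is defined by a closed rational $1$-form $\omega$. Assume that the reduced polar divisor $D$ of $\omega$ has simple normal crossings, and let $Z$ be the divisor of zeros of $\omega$. Then $L\succeq Z_{\red}$.
\end{lem}
\begin{proof}
Since $\omega$ is closed, all components of $D$ and $Z$ are invariant. Let $U:=X\setminus D$. The quasi-Albanese morphism $U\to\mathbb S_0$ is an isomorphism on $H^1(-,\Cc)$, so $[\omega]$ is the pullback of a class $\theta\in H^1(\mathbb S_0,\Cc)$. Let $\mathbb S$ be the quotient of $\mathbb S_0$ by the largest connected algebraic subgroup on which $\theta$ vanishes. Then $\theta$ descends to the semiabelian variety $\mathbb S$, and it is nonzero on each nontrivial connected algebraic subgroup of $\mathbb S$. Let $q:U\to\mathbb S$ be the induced morphism.

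Let $Z_i$ be a component of $Z$, and let $Z_i^\circ$ be the smooth locus of $Z_i\cap U$. Then $\omega$ pulls back to zero on $Z_i^\circ$. So $\theta$ vanishes on the image in $\mathbb S$ of the quasi-Albanese variety of $Z_i^\circ$. This image must be trivial, hence $q(Z_i^\circ)$ is a point.

On a general fiber of $q$, the form $\omega$ has no periods, so it is the differential of a rational function. Therefore $\Vv:=\Ff\cap\ker dq$ is algebraically integrable. In particular, the rank $k$ of $\Ff/\Vv$ is positive.

The pullbacks of invariant $1$-forms on $\mathbb S$ are logarithmic along $D$. As $D$ is invariant, they restrict to regular sections of $(\Ff/\Vv)^*$, and they generate this sheaf generically. These sections vanish along each $Z_i$, because $Z_i$ is generically a leaf of $\Ff$ and $q(Z_i^\circ)$ is a point. Taking the wedge product of $k$ of them, we get $K_{\Ff}-K_{\Vv}\succeq kZ_{\red}$. We conclude by Lemma \ref{lem: vertical}(2).
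\end{proof}

\begin{prop}\label{prop: additive}
In Set-up \ref{setup}, if $\Ff$ is virtually additive, then $L$ is abundant.
\end{prop}
\begin{proof}
If $\Ff$ is algebraically integrable, we apply Theorem \ref{thm: integrable} on an equidimensional model, where the non-invariant divisors are the horizontal ones. So we assume that $\Ff$ has no nonconstant rational first integral.

Let $X'\to X$ be a finite Galois cover on which the foliation is defined by a closed rational $1$-form $\omega$. The ratio of two such forms is a first integral, so the Galois group acts on $\omega$ through a character. Dividing by its kernel, we may assume that the character is faithful. Along a non-invariant prime divisor $E\subset X'$, the form $\omega$ is regular and has nonzero restriction. Hence the inertia group of $E$ fixes $\omega$ and is trivial. By Lemma \ref{lem: cover}, we may assume that $X'=X$.

Pass to a smooth model on which the reduced polar divisor $D$ of $\omega$ has simple normal crossings. By Hodge theory, there is a closed form $\omega_{\log}\in H^0(X,\Omega_X^1(\log D))$ with the same residues as $\omega$. The local primitives of $\omega-\omega_{\log}$ are meromorphic functions, and they define a rational map to a $\Pp^1$-bundle as in Section \ref{sec: irregular}. After passing to a higher smooth model, we may assume that this map is a morphism and that $D+B$ has simple normal crossing support. Here $D$ still denotes the reduced polar divisor of $\omega$.

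Let $I$ be the polar divisor of these primitives, and let $Z$ be the divisor of zeros of $\omega$. Then $\Supp I\subset D$ and $\dv(\omega)=Z-D-I$. Thus
$$L+Z\sim_{\Qq}K_X+D+B+I.$$
By Lemma \ref{lem: zeros}, $cL\succeq L+Z\succeq L\succeq0$ for $c\gg0$. So $L$ and $L+Z$ have the same $\kappa$ and the same $\ks$. Since $D$ is invariant, it has no common component with $B$. Theorem \ref{thm: irregular}, applied to $\Delta=D+B$ and $\omega-\omega_{\log}$, shows that $L+Z$ is abundant.
\end{proof}

\section{Foliations pulled back from surfaces}\label{sec: surfaces}

The following criterion is also used in Section \ref{sec: modular}.

\begin{lem}\label{lem: riccati}
On a smooth model as in Set-up \ref{setup}, assume that $\Ff$ is not algebraically integrable. Let $h:X\to T$ be a surjective morphism to a projective variety such that $L\succeq h^*A$ for a big $\Qq$-Cartier divisor $A$. Assume one of the following.
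\begin{enumerate}
\item $\ker dh\subset\Ff$.
\item $h$ factors through a surjective morphism $f:X\to Y$, and $\Ff=f^{-1}\Gg$ for a foliation $\Gg$ on $Y$. Over a dense open subset of $T$, $Y\to T$ is a smooth projective family of connected curves, and $\Gg$ is everywhere transverse to the fibers.
\end{enumerate}
Then $L$ is abundant.
\end{lem}
\begin{proof}
Let $\Phi$ be a general fiber of $h$, lying over $t\in T$. By Lemma \ref{lem: addition} and Theorem \ref{thm: gmm}, it suffices to show that $L|_\Phi$ is $\Qq$-linearly equivalent to the log canonical divisor of an lc pair. In case (1), this is Lemma \ref{lem: vertical}(2).

In case (2), we may shrink $T$ freely. Let $\Sigma\subset Y$ be a reduced horizontal $\Gg$-invariant divisor, possibly zero. We claim that $\deg(K_{Y_t}+\Sigma_t)\leq0$. The leaves of $\Gg$ trivialize the family $(Y,\Sigma)\to T$ locally in the analytic topology. If the degree is positive, then $\operatorname{Aut}(Y_t,\Sigma_t)$ is finite. The family then becomes a product after a finite \'etale base change, and $\Gg$ becomes the product foliation. So $\Ff$ is algebraically integrable, a contradiction.

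In particular, there are only finitely many horizontal invariant prime divisors. We take $\Sigma$ to be their sum, and put $D:=(f^*\Sigma)_{\red}$. Passing to a higher smooth model, we may assume that $B+D$ has simple normal crossing support.

Write $\Gg=\ker dw$ locally, where $w$ is a submersion. If $f^*dw$ vanishes along a prime divisor, then $w\circ f$ is constant on it. So the divisor is either vertical over $T$ or a component of $D$. Along a component of multiplicity $e$ in $f^*\Sigma$, the form $f^*dw$ vanishes to order $e-1$. Since $N_{\Gg}^*\cong\omega_{Y/T}$, we get
$$L|_\Phi\sim_{\Qq}K_\Phi+(B+D)|_\Phi-f^*(K_{Y_t}+\Sigma_t).$$
The divisors $B$ and $D$ have no common component, and $-(K_{Y_t}+\Sigma_t)$ is semi-ample by the claim. Adding the pullback of a general member of its $\Qq$-linear system to $(B+D)|_\Phi$ gives the required lc pair.
\end{proof}

\begin{prop}\label{prop: surface}
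In Set-up \ref{setup}, assume that $\Ff$ is the pullback of a foliation on a surface by a rational map. Then $L$ is abundant, or $\Ff$ is of modular type.
\end{prop}
\begin{proof}
By Proposition \ref{prop: additive}, we may assume that $\Ff$ is not virtually additive. On a smooth model we then have $\Ff=f^{-1}\Gg$, where $f:X\to Y$ is a surjective morphism to a smooth surface. By Seidenberg's theorem, we may assume that $\Gg$ has reduced, hence canonical, singularities. Let $\Vv:=\ker df$.

We claim that $df:\Ff/\Vv\dashrightarrow f^*\Gg$ is regular at the generic point of every prime divisor $Q\subset X$. This is clear unless $f(Q)$ is a singular point of $\Gg$. In that case, take a sequence of blow-ups $\pi:Y'\to Y$ such that the image of $Q$ in $Y'$ is a curve. Then the claim holds along $Q$ for $\Gg':=\pi^{-1}\Gg$. As $\Gg$ is canonical, $d\pi$ maps $\Gg'$ into $\pi^*\Gg$, and the claim follows. By Lemma \ref{lem: vertical}(2), we obtain $L\succeq f^*K_{\Gg}$.

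Since $\Gg$ is not algebraically integrable, the classification of foliated surfaces \cite{Men00,Bru03,McQ08,Bru15} leaves four cases.
\begin{itemize}
\item $\kappa(K_{\Gg})=2$. Then Lemma \ref{lem: riccati}(1) applies to $f$.
\item $\kappa(K_{\Gg})=1$, and $\Gg$ is transverse to the general fiber of the Iitaka fibration of $K_{\Gg}$. Then Lemma \ref{lem: riccati}(2) applies.
\item $\kappa(K_{\Gg})=0$, and $\Gg$ is generated by a global vector field on a birational model of a finite cover. The Zariski closure of the flow is a commutative algebraic group with an open orbit, on which an invariant closed $1$-form defines the foliation. So $\Ff$ is virtually additive, which we have excluded.
\item $\kappa(K_{\Gg})=-\infty$, and $\Gg$ is birational to a Hilbert modular foliation. The lattice is arithmetic by Margulis' theorem, so $\Ff$ is of modular type with $w=z_1$.\qedhere
\end{itemize}
\end{proof}

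\section{Foliations of modular type}\label{sec: modular}

\subsection{Polydisc quotients}

Let $\Sh$ be the quotient of $\HH^N$ by a neat irreducible arithmetic lattice. Let $\Shb$ be a smooth projective toroidal compactification with simple normal crossing boundary $D_\infty$. We use the following standard facts (see \cite{Mum77} and \cite[Section 5]{Kol87}).
\begin{itemize}
\item $\Omega^1_{\Shb}(\log D_\infty)=\bigoplus_{j=1}^N\mathcal O(K_j)$, where $\mathcal O(K_j)$ is locally generated by $dz_j$ on $\Sh$. Each $K_j$ is nef.
\item On a subvariety $T$ that meets $\Sh$, intersection numbers of the $K_j$ are computed by integrating products of the Poincar\'e forms of the factors over $T\cap\Sh$.
\item $\sum K_j$ is the pullback of an ample divisor on the Baily--Borel compactification, whose boundary is finite.
\end{itemize}
When $N\geq2$, we put $P:=K_2+\dots+K_N$. Then $P^N=0$ and $P\cdot(P+K_1)^{N-1}>0$.

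\begin{lem}\label{lem: span}
Let $T\subset\Shb$ be a subvariety that meets $\Sh$.
\begin{enumerate}
\item Suppose that the forms $dz_j$ with $j\in J$ span the cotangent space of $T$ at a general point. Then $\sum_{j\in J}c_jK_j$ is big on $T$ for any positive rational numbers $c_j$.
\item If $N\geq2$ and $T\neq\Shb$, then the hypothesis of (1) holds for $J=\{2,\dots,N\}$. In particular, $P$ is big on $T$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The divisor is nef, and its top self-intersection on $T$ is the integral of a form that is positive at a general point.

(2) Otherwise $\partial/\partial z_1$ is tangent to $T$. The preimage of $T$ in $\HH^N$ is then of the form $\HH\times T_0$, where $T_0\subset\HH^{N-1}$ is closed and invariant under the lattice. An irreducible lattice has dense image in $\PSL(\Rr)^{N-1}$. So $T_0=\HH^{N-1}$, a contradiction.
\end{proof}

\subsection{The dichotomy}

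\begin{prop}\label{prop: modular}
In Set-up \ref{setup}, assume that $\Ff$ is of modular type. Then $L$ is abundant, or conclusion (2) of Theorem \ref{thm: main} holds.
\end{prop}
\begin{proof}
By Proposition \ref{prop: additive}, we may assume that $\Ff$ is not virtually additive. Let $U\subset X$ be a smooth open set as in Definition \ref{defn: transverse}(3). We have a homomorphism $\pi_1(U)\to\Gamma$, with image $\Lambda$, and an equivariant holomorphic map $(z,w):\widetilde U\to\HH^N\times\Pp^1$ with $\Ff=\ker dw$. The map $z$ is not constant, since otherwise $\Ff$ would be algebraically integrable.

\medskip

\noindent\textbf{Step 1}. We reduce to the case when $\Lambda$ is Zariski dense in $\PSL(\Rr)^N$.

The lattice $\Gamma$ is an arithmetic subgroup of a $\Qq$-simple adjoint group $\mathbf G$ such that $\mathbf G_{\Cc}$ is a power of $\mathrm{PGL}_2$. Let $\mathbf H$ be the identity component of the Zariski closure of $\Lambda$ in $\mathbf G$. By \cite[3.6 and 3.7]{Moo98}, $\mathbf H$ is semisimple, and $z(\widetilde U)$ lies in a Hermitian symmetric subdomain $\mathcal D$ that is an orbit of $\mathbf H(\Rr)^+$. In particular, $\mathbf H$ is nontrivial.

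By Galois conjugation, $\mathbf H_{\Cc}$ surjects onto every simple factor of $\mathbf G_{\Cc}$. By Goursat's lemma, it is a product of diagonally embedded copies of $\mathrm{PGL}_2$, and the Galois group permutes these transitively. Thus $\mathbf H$ is $\Qq$-simple and is its own normalizer, so $\Lambda\subset\mathbf H(\Qq)$. Moreover, $\mathcal D$ is a polydisc. We replace $\HH^N$ by $\mathcal D$, and $\Gamma$ by the stabilizer of $\mathcal D$ in $\Gamma\cap\mathbf H(\Qq)$.

\medskip

\noindent\textbf{Step 2}. We pass to a neat subgroup.

Let $E$ be a non-invariant prime divisor on or over $X$. Near a general point of $E$ there are coordinates $x,y,\dots$ such that $E=\{x=0\}$ and $\Ff=\ker dy$. Since $w$ is locally a function of $y$, it is single-valued around $E$. As $w$ is nonconstant and $\rho$ is injective, the local monodromy around $E$ is trivial in $\Gamma$. Hence $z$ is single-valued around $E$. Since $\HH^N$ is biholomorphic to a polydisc, $z$ extends across $E$ with values in $\HH^N$.

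Let $\Gamma_0\subset\Gamma$ be a neat normal subgroup of finite index, and put $\Sh:=\HH^N/\Gamma_0$. By the above, the corresponding finite cover of $X$ satisfies the hypothesis of Lemma \ref{lem: cover}. Until the last paragraph of the proof, we replace $X$ by a smooth model of this cover. We may assume that the maps to $\Shb$ and to a compactification of the flat bundle are morphisms. Denote the first one by $q:X\to\Shb$, and put $T:=q(X)$. We have just seen that every divisor in $q^{-1}(D_\infty)$ is invariant.

The image of $X$ in the flat bundle is either generically finite over $T$, or is the whole $\Pp^1$-bundle over $T$. Applying Lemma \ref{lem: riccati}(1) or (2) respectively, we get:
\begin{equation}\label{eq: criterion}
\text{if $L\succeq q^*A$ for some $\Qq$-divisor $A$ that is big on $T$, then $L$ is abundant.}
\end{equation}

\medskip

\noindent\textbf{Step 3}. We reduce to the case when $N\geq2$, $q$ is surjective, and $\Ff=q^{-1}\Hh$.

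The foliation $\Vv:=\Ff\cap\ker dq$ is induced by the morphism to the flat bundle. So it is algebraically integrable, and $\Vv\neq\Ff$. Since the divisors over $D_\infty$ are invariant, restricting $dz_j$ to $\Ff$ gives morphisms
$$q^*\mathcal O(K_j)\to(\Ff/\Vv)^*.$$
Their images generate the target generically. Call $J\subset\{1,\dots,N\}$ a \emph{basis} if the images of the $dz_j$ with $j\in J$ form a basis at the generic point. For every basis $J$, taking determinants gives
\begin{equation}\label{eq: basis}
L\sim_{\Qq}M+q^*\sum_{j\in J}K_j+W_J,\qquad M:=K_{\Vv}+B,\qquad W_J\geq0.
\end{equation}
We have $M\succeq0$ by Lemma \ref{lem: vertical}(2).

Let $J_0$ be the set of $j$ such that $dz_j$ does not vanish identically on $\Ff$. It is the union of all bases. Averaging \eqref{eq: basis} over all bases, we get $L\succeq q^*\sum_{j\in J_0}c_jK_j$ with all $c_j>0$.

Since $\Lambda$ is Zariski dense, no $z_j$ is constant. So if $j\notin J_0$, then $z_j$ is the developing map of a transversely projective structure for $\Ff$. If there were two such indices, then two projections of $\Lambda$ would be conjugate by Lemma \ref{lem: unique}, contradicting Zariski density. After reordering, we may therefore assume that $J_0\supset\{2,\dots,N\}$.

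By Lemma \ref{lem: span} and \eqref{eq: criterion}, $L$ is abundant unless $1\notin J_0$ and $T=\Shb$. From now on we assume that we are in this remaining case. Then $\Ff=\ker dz_1$, and $N\geq2$ because $\Ff$ is not algebraically integrable. Moreover, $\Vv=\ker dq$, and on every higher smooth model \eqref{eq: basis} reads
\begin{equation}\label{eq: P}
L\sim_{\Qq}M+q^*P+W,\qquad M\succeq0,\qquad W\geq0.
\end{equation}

\medskip

\noindent\textbf{Step 4}. We show that if $\kappa(L)\geq0$, then $L$ is abundant.

We claim that $q$ contracts a general fiber of the Iitaka fibration of $L+M$ to a point. Granting this, we have $L+M\succeq q^*A$ for some ample $\Qq$-divisor $A$. By \eqref{eq: P}, $2L\succeq q^*(A+P)$, and we conclude by \eqref{eq: criterion}.

To prove the claim, take a higher smooth model $\mu:X'\to X$ on which this Iitaka fibration is a morphism, with general fiber $\Psi$. Let $L'$ and $M'$ be the divisors defined on $X'$ in the same way as $L$ and $M$. Then $L'+M'\leq\mu^*(L+M)+E_0$ for an effective exceptional divisor $E_0$, and the right hand side has the same Iitaka fibration as $L+M$. Since $L'\succeq0$ and $M'\succeq0$, it follows, after dropping the primes, that
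\begin{equation}\label{eq: zero}
\kappa(L|_\Psi)=\kappa(M|_\Psi)=0.
\end{equation}
If $q(\Psi)\neq\Shb$, then $P$ is big on $q(\Psi)$ by Lemma \ref{lem: span}. By \eqref{eq: P}, we get $\dim q(\Psi)\leq\kappa(L|_\Psi)=0$, as claimed.

Suppose that $q(\Psi)=\Shb$. Let $\Phi$ be a general fiber of $q|_\Psi$, and let $\Vv_\Psi$ be the foliation induced by $q|_\Psi$. Since $N_{\Ff}$ is trivial near a general fiber of $q$, we have $L|_\Phi\sim_{\Qq}K_\Phi+B|_\Phi$. Restriction of forms gives a nonzero map $\det N^*_{\Vv}|_\Psi\to\det N^*_{\Vv_\Psi}$, so $M|_\Psi\succeq K_{\Vv_\Psi}+B|_\Psi$. By Lemma \ref{lem: vertical}(1) and \eqref{eq: zero}, $\kappa(L|_\Phi)=0$.

Let $g:\Psi'\to Z$ be an equidimensional model of the Stein factorization of $q|_\Psi$, and let $\pi:Z\to\Shb$ be the induced generically finite morphism. Let $E_1$ and $E_2$ be effective $\Qq$-divisors on $\Psi'$ that are $\Qq$-linearly equivalent to the pullbacks of $L$ and $M+W$ respectively. Then $E_1-E_2\sim_{\Qq}g^*\pi^*P$. As $\kappa(L|_\Phi)=0$, the divisors $E_1$ and $E_2$ agree on the generic fiber of $g$. Hence
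$$E_1-E_2=g^*G\qquad\text{for a $\Qq$-divisor }G\sim_{\Qq}\pi^*P.$$
Write $G=G^+-G^-$, where $G^\pm\geq0$ have no common component. Since $g$ is equidimensional, $g^*G^+$ and $g^*G^-$ have no common component either. So $E_2\geq g^*G^-$.

We have $G\cdot\pi^*(P+K_1)^{N-1}>0$. Therefore some component of $G^+$ maps onto a divisor that meets $\Sh$. By Lemma \ref{lem: span}(2), $G^+\cdot\pi^*P^{N-1}>0$. Since $P^N=0$, we also get $G^-\cdot\pi^*P^{N-1}>0$. Thus $\pi^*P+G^-$ is big by Lemma \ref{lem: big}. But
$$E_1\sim_{\Qq}E_2+g^*\pi^*P\succeq g^*(\pi^*P+G^-),$$
so $\kappa(L|_\Psi)\geq N$. This contradicts \eqref{eq: zero} and proves the claim.

\medskip

\noindent\textbf{Step 5}. We show that if $\kappa(L)=-\infty$, then conclusion (2) holds.

Let $X\to Z_0\to\Shb$ be the Stein factorization of $q$. Suppose that $Z_0\to\Shb$ is ramified along a prime divisor whose image meets $\Sh$. Resolving an equidimensional model, we obtain a smooth model $X'$ and a contraction $g:X'\to Z$ onto a resolution of $Z_0$, such that every divisor on $X'$ whose image in $Z$ has codimension $\geq2$ is exceptional over $X$. Let $\pi:Z\to\Shb$ be the induced morphism, $\Gg:=\pi^{-1}\Hh$, and $R\subset Z$ the strict transform of the ramified divisor. Away from exceptional divisors, $dg$ maps $\Ff/\Vv$ into $g^*\Gg$ in codimension one. By Lemma \ref{lem: vertical}(2), $\kappa(L)\geq\kappa(K_{\Gg})$.

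Lemma \ref{lem: span}(2), applied with $z_2$ in place of $z_1$, shows that $dz_1$ does not vanish identically on the divisor $\pi(R)$. So $R$ is not invariant, and the morphism $\pi^*\mathcal O(P)\to\mathcal O(K_{\Gg})$ given by $dz_2\wedge\dots\wedge dz_N$ vanishes along $R$. Hence $K_{\Gg}\succeq\pi^*P+R$, which is big by Lemmas \ref{lem: span}(2) and \ref{lem: big}. This contradicts $\kappa(L)=-\infty$. By purity of the branch locus, $Z_0\to\Shb$ is \'etale over $\Sh$. Thus $Z_0$ is birational to $\HH^N/\Gamma_1$ for a subgroup $\Gamma_1\subset\Gamma_0$ of finite index.

Finally, we return to the variety $X$ given before Step 2. The algebraic closure of $\Cc(\HH^N/\Gamma)$ in $\Cc(X)$ is a subfield of $\Cc(\HH^N/\Gamma_1)$. By Galois theory, it equals $\Cc(\HH^N/\Gamma_2)$ for some group $\Gamma_1\subset\Gamma_2\subset\Gamma$. The resulting dominant map $X\dashrightarrow\HH^N/\Gamma_2$ has irreducible general fiber, and it pulls $\Hh$ back to $\Ff$.
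\end{proof}

\section{Proofs of Theorems \ref{thm: main} and \ref{thm: affine}}\label{sec: proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The two conclusions exclude each other because $\ks(K_{\Ff}+B)\geq0$. By Theorem \ref{thm: lpt}, $\Ff$ is virtually additive, or is pulled back from a surface, or is of modular type. The first case is Proposition \ref{prop: additive}. Proposition \ref{prop: surface} reduces the second case to the third, which is Proposition \ref{prop: modular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: affine}]
Suppose that $K_{\Ff}+B$ is not abundant. Then it is pseudo-effective, and $\Ff$ is not virtually additive by Proposition \ref{prop: additive}. By Theorem \ref{thm: main}, $\Ff$ is the pullback of a Hilbert modular foliation by a dominant map to $\HH^N/\Gamma$. By Lemma \ref{lem: unique}, $z_1$ is a M\"obius function of the developing map of the transversely affine structure. So the monodromy group of $z_1$ is solvable. But this group is isomorphic to a subgroup of finite index in $\Gamma$, a contradiction.
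\end{proof}

\end{document}
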